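\documentclass[preprint]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{corl}[thm]{Corollary}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\def\A{\mathcal{A}}
\def\bar{\overline}
\def\C{\mathbb{C}}
\def\E{\mathcal{E}}
\def\H{\mathcal{H}}
\def\R{\mathbb{R}}
\def\U{\mathcal{U}}
\def\pert{{\rm Pert}}
\def\dd{{\rm Dom}}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{Inner Fluctuations in Noncommutative Geometry\\ from two commuting actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chamseddine, Connes and van Suijlekom on inner fluctuations in the absence of the first-order condition. The fluctuated operator is obtained from $D$ by two commuting actions of one algebra, which accounts at once for the quadratic term, gauge covariance and the semi-group law. Morita equivalence, including its analytic part, follows from a single formula, because every universal connection is Grassmannian. We illustrate the method on a finite model.
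\end{abstract}

\maketitle

\section{Introduction}

A space in noncommutative geometry is described by an algebra $\A$ and a self-adjoint operator $D$, both acting in a Hilbert space $\H$. Gauge fields need not be added to this description by hand. They appear when one transports $D$ to a Morita equivalent algebra, since doing so requires the choice of a connection \cite{C96}. Even when the algebra is left unchanged, this choice produces a family of new operators, the inner fluctuations of $D$. For the spectral Standard Model this family contains the vector bosons and the Higgs field \cite{mc2}.

A real structure $J$ provides a second copy of the algebra, formed by the operators $\hat b=JbJ^{-1}$ and subject to
\begin{equation}\label{com}
[a,\hat b]=0\qquad(a,b\in\A).
\end{equation}
The original theory also imposed the first-order condition
\begin{equation}\label{first}
[[D,a],\hat b]=0\qquad(a,b\in\A).
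\end{equation}
Chamseddine, Connes and van Suijlekom \cite{CCS} discovered that \eqref{first} can be dropped, a step which led them to Pati--Salam unification \cite{PS}. To a universal one-form $\omega=\sum a_j\delta(b_j)$ they attach the operator
\begin{equation}\label{fluc}
D(\omega)=D+\sum_j a_j[D,b_j]+\sum_j\hat a_j[D,\hat b_j]
+\sum_{j,k}\hat a_j\big[a_k[D,b_k],\hat b_j\big].
\end{equation}
Their theorem consists of the following statements.
\begin{itemize}
\item A finite projective module $\E$ with a universal connection transports $D$ to $\E\otimes_\A\H\otimes_\A\bar\E$, and it is immaterial which side is treated first. For a Hermitian connection the result is a real spectral triple. Formula \eqref{fluc} is the case $\E=\A$.
\item The operators $D(\omega)$ are gauge covariant, and fluctuating one of them again gives an operator of the same family.
\item For self-adjoint $\omega$ they form the orbit of $D$ under a semi-group $\pert(\A)$, which acts through a homomorphism $\pert(\A)\to\pert(\A\otimes\hat\A)$.
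\end{itemize}
These are Propositions \ref{morita}, \ref{inner} and \ref{semigroup} below.

In \cite{CCS} the second statement is checked by expanding commutators. It is also noted there that $\pert(\A)$ acts by $T\mapsto\sum a_jTb_j$, and the shortest accounts known to us \cite{survey,CK} deduce transitivity from this action. The real case is then reached by passing to $\A\otimes\hat\A$ and comparing the result with \eqref{fluc}. For the first statement, \cite{CCS} treats the Grassmannian connection of an idempotent, and refers to the computation for $\E=\A$ for the effect of adding a matrix of one-forms. The analytic properties are left to the reader. Without $J$, a proof of the latter by the same two steps is given in \cite{CM}. We refer to \cite{vdD,MZ} for Krein and twisted versions of the theory.

Our proof rests on adding the identity to the one-form, or to the connection, before computing anything. This has two effects:
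\begin{enumerate}
\item The four terms of \eqref{fluc} are those of a product $(1+\hat L_\omega)(1+L_\omega)D$, where $L$ and $\hat L$ are commuting actions of $\A\otimes\A^{\rm op}$. Gauge covariance and transitivity then take one line each, and no one-forms over $\A\otimes\hat\A$ are needed.
\item Every universal connection turns out to be the Grassmannian connection of a suitable dual basis. There is thus no matrix of one-forms to add. The transported operator is $P\tilde DS$, where $\tilde D$ is a sum of copies of $D$ and $PS=1$, and its algebraic and analytic properties are read off from this formula.
\end{enumerate}
The first point shortens the argument of \cite{CCS,survey}. The second, which removes one of the two steps altogether, is the main simplification. No result of \cite{CCS} is used. In the last section we apply the method to the toy model of that paper.

\section{Acknowledgments}
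The theorem, the semi-group and its action on operators are due to the authors of \cite{CCS}. Lemma \ref{grass} is the correspondence of Cuntz and Quillen between connections and splittings \cite[\S 8]{CQ}, written in a basis; see also \cite{Brz}. Its classical counterpart is the theorem of Narasimhan and Ramanan \cite{NR}, which is phrased in terms of modules in \cite{PPRS}. The parametrix in \eqref{param} is adapted from the one used for a self-adjoint projection by Chakraborty and Mathai \cite[Proposition 2.2]{CM}.

\section{Commuting actions and inner fluctuations}

Let $\A$ be a unital involutive algebra over $\R$ or $\C$, and let $(\A,\H,D;J)$ be a real spectral triple. By this we mean that $\A$ has a unital $*$-representation by bounded operators in $\H$, that $D$ is self-adjoint with compact resolvent, that each $a\in\A$ preserves $\dd(D)$ with $[D,a]$ bounded, and that $J$ is an antiunitary satisfying $J^2=\pm1$, $JD=\epsilon DJ$ with $\epsilon=\pm1$, and \eqref{com}. In the even case there is also a grading $\gamma$ which commutes with $\A$, anticommutes with $D$ and satisfies $J\gamma=\pm\gamma J$. Condition \eqref{first} is not assumed. The commutators $[D,\hat b]=\epsilon J[D,b]J^{-1}$ are bounded, and the rule $\xi b^*=\hat b\xi$ makes $\H$ and $\dd(D)$ into $\A$-bimodules, with
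\begin{equation}\label{flip}
J(a\xi b^*)=b(J\xi)a^*.
\end{equation}

The algebra $\A^e=\A\otimes\A^{\rm op}$ has the product $(a\otimes b)(c\otimes d)=ac\otimes db$ and the antilinear automorphism $\theta(a\otimes b)=b^*\otimes a^*$. We use the standard realization of $\Omega^1(\A)$ as the kernel of the map $m(a\otimes b)=ab$. It is a left ideal of $\A^e$, and
\[
\delta(b)=1\otimes b-b\otimes1,\qquad a\omega b=(a\otimes b)\omega,\qquad\omega^*=\theta(\omega).
\]
For $A=\sum a_j\otimes b_j\in\A^e$ and a linear map $T:\dd(D)\to\H$, put
\[
L_AT=\sum a_jTb_j,\qquad\hat L_AT=\sum\hat a_jT\hat b_j .
\]

\begin{lma}\label{actions}
Let $A,B\in\A^e$.

$(i)$~One has $L_{AB}=L_AL_B$, $\hat L_{AB}=\hat L_A\hat L_B$ and $L_A\hat L_B=\hat L_BL_A$.

$(ii)$~For $\xi,\xi'\in\dd(D)$ one has $(\xi,(L_A\hat L_BD)\xi')=((L_{\theta(A)}\hat L_{\theta(B)}D)\xi,\xi')$.
\end{lma}
\begin{proof}
It is enough to take $A=a\otimes b$ and $B=c\otimes d$. The first two identities restate the product of $\A^e$. By \eqref{com}, both sides of the third send $T$ to $a\hat c\,T\,b\hat d$. The formal adjoint of $a\hat c\,D\,b\hat d$ is $b^*\widehat{d^*}\,D\,a^*\widehat{c^*}$, which gives $(ii)$.
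\end{proof}

\subsection{Universal connections and Morita equivalence}

Let $\E$ be a finite projective right $\A$-module, and $\bar\E$ the conjugate left module, in which $a\bar v=\bar{va^*}$. A universal connection is a linear map $\nabla:\E\to\E\otimes_\A\Omega^1(\A)$ such that $\nabla(va)=\nabla(v)a+v\otimes\delta(a)$. It twists an operator $T$ in a left, respectively right, $\A$-module, whose domain is a submodule, as follows: if $\nabla v=\sum v_k\otimes\delta(b_k)$, then
\begin{equation}\label{twist}
\begin{aligned}
(1\otimes_\nabla T)(v\otimes\xi)&=v\otimes T\xi+\sum v_k\otimes[T,b_k]\xi,\\
(T\otimes_{\bar\nabla}1)(\xi\otimes\bar v)&=T\xi\otimes\bar v+\sum[T,\hat b_k]\xi\otimes\bar{v_k}.
\end{aligned}
\end{equation}
Here $\hat b$ stands for right multiplication by $b^*$, as it does in $\H$.

\begin{lma}\label{grass}
For every universal connection $\nabla$ on $\E$ there are $x_1,\dots,x_n\in\E$ and $\A$-linear maps $f_1,\dots,f_n:\E\to\A$ such that
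\begin{equation}\label{basis}
v=\sum x_if_i(v),\qquad\nabla v=\sum x_i\otimes\delta(f_i(v))\qquad(v\in\E).
\end{equation}
\end{lma}
\begin{proof}
Since $\E$ is projective, $\E\otimes_\A\Omega^1(\A)$ is the kernel of the product $\E\otimes\A\to\E$, with $v\otimes\delta(a)$ corresponding to $v\otimes a-va\otimes1$. The Leibniz rule then says that
\[
s:\E\to\E\otimes\A,\qquad s(v)=v\otimes1+\nabla v,
\]
is $\A$-linear. As $\E$ is finitely generated, $s$ takes its values in $F\otimes\A$ for a finite-dimensional subspace $F\subset\E$. In a basis $(x_i)$ of $F$ we have $s(v)=\sum x_i\otimes f_i(v)$ with $\A$-linear $f_i$. Applying the product gives the first formula, and subtracting $v\otimes1$ gives the second.
\end{proof}

The idempotent $(f_i(x_j))$ is not required to be self-adjoint, and it is this freedom that lets us reach all connections.

To obtain a Hilbert space one gives $\E$ a Hermitian structure. This is a positive $\A$-valued inner product, linear on the right, for which every $\A$-linear map $\E\to\A$ is $\langle y,\cdot\rangle$ for a unique $y\in\E$. It makes $\End_\A(\E)$ an involutive algebra, and equips $\H'=\E\otimes_\A\H\otimes_\A\bar\E$ with the usual positive form
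\begin{equation}\label{scalar}
(v\otimes\xi\otimes\bar w,\ v'\otimes\xi'\otimes\bar{w'})
=\big(\xi,\ \langle v,v'\rangle\,\xi'\,\langle w,w'\rangle^*\big).
\end{equation}
The connection is Hermitian if $\langle v,\nabla w\rangle-\langle w,\nabla v\rangle^*=\delta\langle v,w\rangle$. In terms of
\[
h(v,w)=\langle v,w\rangle\otimes1+\langle v,\nabla w\rangle=\sum\langle v,x_i\rangle\otimes f_i(w)\in\A^e,
\]
this condition reads
\begin{equation}\label{herm}
\theta(h(v,w))=h(w,v).
\end{equation}

\begin{prop}\label{morita}
$(i)$~For any universal connection $\nabla$ on $\E$, the operators $(1\otimes_\nabla D)\otimes_{\bar\nabla}1$ and $1\otimes_\nabla(D\otimes_{\bar\nabla}1)$ coincide on $\E\otimes_\A\dd(D)\otimes_\A\bar\E$. Both are given by
\begin{equation}\label{main}
D'(v\otimes\xi\otimes\bar w)=\sum_{i,j}x_i\otimes D\big(f_i(v)\,\xi\,f_j(w)^*\big)\otimes\bar{x_j}.
\end{equation}

$(ii)$~If $\nabla$ is Hermitian, then $(\End_\A(\E),\H',D';J')$ is a real spectral triple with the same signs as the original one, where $J'(v\otimes\xi\otimes\bar w)=w\otimes J\xi\otimes\bar v$.
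\end{prop}
\begin{proof}
$(i)$~Insert \eqref{basis} in \eqref{twist}. In each line the second half of the commutator cancels the first term, leaving
\[
(1\otimes_\nabla T)(v\otimes\xi)=\sum x_i\otimes T(f_i(v)\xi),\qquad
(T\otimes_{\bar\nabla}1)(\xi\otimes\bar w)=\sum T(\xi f_j(w)^*)\otimes\bar{x_j}.
\]
Substituting either formula into the other gives \eqref{main}.

$(ii)$~Let $\tilde D$ be the operator $D$ acting entrywise in $M_n(\H)$, and define $S:\H'\to M_n(\H)$ and $P:M_n(\H)\to\H'$ by
\[
S(v\otimes\xi\otimes\bar w)=\big(f_i(v)\,\xi\,f_j(w)^*\big)_{ij},\qquad
P\big((\xi_{ij})\big)=\sum x_i\otimes\xi_{ij}\otimes\bar{x_j}.
\]
Then $PS=1$ and $D'=P\tilde DS$. By \eqref{scalar} each map $\xi\mapsto v\otimes\xi\otimes\bar w$ is bounded, hence so is $P$. So is $S$, since for $f_i=\langle y_i,\cdot\rangle$ its entries are adjoint to the maps $\xi\mapsto y_i\otimes\xi\otimes\bar{y_j}$. Thus $\H'$ is isomorphic to the range of the bounded idempotent $SP$, and is a Hilbert space in which $\dd(D')=P\,\dd(\tilde D)$ is dense.

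{\em The operator.} By \eqref{scalar} and \eqref{main},
\[
\big(v\otimes\xi\otimes\bar w,\ D'(v'\otimes\xi'\otimes\bar{w'})\big)
=\big(\xi,\ (L_{h(v,v')}\hat L_{h(w,w')}D)\,\xi'\big),
\]
so $D'$ is symmetric by \eqref{herm} and Lemma \ref{actions}$(ii)$. The entries of $SP$ are the operators $f_i(x_k)\widehat{f_j(x_l)}$, so $[\tilde D,SP]$ is bounded. For purely imaginary $z\neq0$ we have
\begin{equation}\label{param}
(D'-z)\,P(\tilde D-z)^{-1}S=1+P[\tilde D,SP](\tilde D-z)^{-1}S.
\end{equation}
The right side is $1+O(|z|^{-1})$ in norm, hence invertible for large $|z|$. For such $z$, in either half-plane, $D'-z$ therefore has a compact right inverse. It follows that the symmetric operator $D'$ is self-adjoint with compact resolvent.

{\em The algebra.} An element $b\in\End_\A(\E)$ acts on the first factor of $\H'$. It is bounded, since $b=(bP)S$ and $bP$ is bounded for the same reason as $P$. By \eqref{scalar} this is a $*$-representation. Using $f_i(bv)=\sum_kf_i(bx_k)f_k(v)$ and $bx_k=\sum_ix_if_i(bx_k)$ in \eqref{main}, we find
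\begin{equation}\label{bracket}
[D',b](v\otimes\xi\otimes\bar w)=\sum_{i,j,k}x_i\otimes[D,f_i(bx_k)]\big(f_k(v)\,\xi\,f_j(w)^*\big)\otimes\bar{x_j}.
\end{equation}
This is a matrix of bounded operators placed between $P$ and $S$, so it is bounded.

{\em The real structure.} By \eqref{flip} and \eqref{scalar}, $J'$ is well defined and antiunitary, and $J'^2$ is the same sign as $J^2$. By \eqref{flip}, applying $J'$ to \eqref{main} exchanges $(v,i)$ with $(w,j)$, which gives $J'D'=\epsilon D'J'$. For $c\in\End_\A(\E)$ the operator $J'cJ'^{-1}$ acts on the last factor only, so \eqref{com} holds. In the even case $1\otimes\gamma\otimes1$ commutes with $\End_\A(\E)$, anticommutes with $D'$ by \eqref{main}, and has the same sign relative to $J'$ as $\gamma$ has relative to $J$.
\end{proof}

The Hermitian hypothesis is tacit in \cite[Proposition 1]{CCS}; we show in \S\ref{model} that it is needed. If $\A$ acts faithfully and $\E$ is full, as in a Morita equivalence, then $\End_\A(\E)$ also acts faithfully. This follows from \eqref{scalar} on writing $1$ as a sum of inner products $\langle w,w'\rangle$.

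\begin{corl}
If $D$ satisfies the first-order condition, so does $D'$, and $D'$ is the usual operator attached to the represented connection $\nabla_Dv=\sum x_i\otimes[D,f_i(v)]$.
\end{corl}
\begin{proof}
Under \eqref{first}, the factor $f_j(w)^*$ in \eqref{bracket} passes through the commutator, and $\sum f_j(w)^*\bar{x_j}=\bar w$. Hence $[D',b]$ acts on the first two factors only and commutes with $J'cJ'^{-1}$. Moreover $Da\hat b=a\hat bD+\hat b[D,a]+a[D,\hat b]$ for $a,b\in\A$, which turns \eqref{main} into the usual expression
\[
v\otimes D\xi\otimes\bar w+\sum x_i\otimes[D,f_i(v)]\xi\otimes\bar w
+\epsilon\sum v\otimes J[D,f_j(w)]J^{-1}\xi\otimes\bar{x_j}.\qedhere
\]
\end{proof}

\subsection{The case $\E=\A$: gauge covariance and transitivity}

For $\E=\A$ and $\nabla=\delta+\omega$ with $\omega=\sum a_j\delta(b_j)$, the two operations \eqref{twist} add to $T$ the terms
\begin{equation}\label{linear}
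\sum a_j[T,b_j]=L_\omega T,\qquad\sum\hat a_j[T,\hat b_j]=\hat L_\omega T.
\end{equation}
Performing them in succession on $D$ gives \eqref{fluc}, so that $D'=D(\omega)$. Put $\rho(A)=\hat L_AL_A$ for $A\in\A^e$. By Lemma \ref{actions}$(i)$,
\begin{equation}\label{mult}
\rho(AB)=\rho(A)\rho(B).
\end{equation}

\begin{prop}\label{inner}
Let $\omega,\omega'\in\Omega^1(\A)$, let $u\in\A$ be unitary and let $U=u\hat u$. Then

$(i)$~$D(\omega)=\rho(1+\omega)D$. In particular \eqref{fluc} depends only on $\omega$.

$(ii)$~$UD(\omega)U^*=D(u\delta(u^*)+u\omega u^*)$.

$(iii)$~$(D(\omega))(\omega')=D(\omega'+\omega+\omega'\omega)$, where $\omega'\omega\in\Omega^1(\A)$ is the product in $\A^e$.
\end{prop}
\begin{proof}
By \eqref{linear}, the four terms of \eqref{fluc} are those of $(1+\hat L_\omega)(1+L_\omega)D$. This proves $(i)$, for any linear map $\dd(D)\to\H$ in place of $D$. Since $UTU^*=\rho(u\otimes u^*)T$, parts $(ii)$ and $(iii)$ follow by applying \eqref{mult} to
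\[
(u\otimes u^*)(1+\omega)=1+u\delta(u^*)+u\omega u^*,\qquad
(1+\omega')(1+\omega)=1+\omega'+\omega+\omega'\omega.\qedhere
\]
\end{proof}

\subsection{The semi-group and its action}

Following \cite{CCS}, call $A=\sum a_j\otimes b_j$ normalized if $\sum a_jb_j=1$, and let $\pert(\A)$ be the set of normalized elements fixed by $\theta$. The normalized elements form the set $1+\Omega^1(\A)$, and the one-form $\eta(A)=\sum a_j\delta(b_j)$ attached to such an element is just $A-1$. So $\eta$ is a bijection onto $\Omega^1(\A)$ which carries $\pert(\A)$ onto the self-adjoint one-forms. We write $\hat\A=J\A J^{-1}$ and $\hat A=\sum\hat a_j\otimes\hat b_j$.

\begin{prop}\label{semigroup}
$(i)$~$\pert(\A)$ is a semi-group under the product of $\A^e$, and $u\mapsto u\otimes u^*$ is a homomorphism from the unitary group $\U(\A)$ to $\pert(\A)$.

$(ii)$~For normalized $A,A'$ one has $(D(\eta(A)))(\eta(A'))=D(\eta(A'A))$. The rule $D\mapsto D(\eta(A))$ is an action of $\pert(\A)$ on real spectral triples.

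$(iii)$~The map $\mu(A)=A\otimes\hat A$ is a homomorphism $\pert(\A)\to\pert(\A\otimes\hat\A)$, and for every normalized $A$,
\[
D(\eta(A))=L_{\mu(A)}D=D+\sum_{i,j}a_i\hat a_j[D,b_i\hat b_j].
\]
\end{prop}
\begin{proof}
$(i)$~The set $1+\Omega^1(\A)$ is closed under products because $\Omega^1(\A)$ is a left ideal, and so is the fixed set of the automorphism $\theta$. The element $u\otimes u^*$ lies in both and is multiplicative in $u$.

$(ii)$~The identity is \eqref{mult}, since $D(\eta(A))=\rho(A)D$. For $\E=\A$ and $\nabla=\delta+\eta(A)$ one has $h(v,w)=(v^*\otimes w)A$, which satisfies \eqref{herm} when $\theta(A)=A$. Proposition \ref{morita} then shows that $D(\eta(A))$ defines a real spectral triple.

$(iii)$~On $(\A\otimes\hat\A)^e=\A^e\otimes\hat\A^e$ the product, $m$ and $\theta$ are computed factor by factor, and $A\mapsto\hat A$ respects all three. So $\mu$ is a homomorphism. Finally, $\rho(A)D=\sum a_i\hat a_jDb_i\hat b_j=L_{\mu(A)}D$ and $\sum a_i\hat a_jb_i\hat b_j=1$.
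\end{proof}

\section{The $U(1)\times U(2)$ toy model}\label{model}

The two actions also explain the product form of the scalar fields in \cite[Proposition 8]{CCS}. Let $a=(\lambda_R,\lambda_L,M)\in\A=\C\oplus\C\oplus M_2(\C)$ act on $V=\C^2$ by ${\rm diag}(\lambda_R,\lambda_L)$ and on $W=\C^2$ by $M$. Take
\[
\H=(V\otimes\bar W)\oplus(W\otimes\bar V),\qquad J(x\otimes\bar y)=y\otimes\bar x,
\]
with $\A$ acting on the first factors, so that $\hat\A$ acts on the second. With $e_1,e_2$ the standard basis of $\C^2$, let $K=k_xe_1e_2^*+\bar{k_x}e_2e_1^*$ act in $V$, and let $t=e_1e_1^*:V\to W$. The Dirac operator of the model is
\[
D=K\otimes\bar{1_W}+1_W\otimes\bar K+k_y\,t\otimes\bar{t^*}+\bar{k_y}\,t^*\otimes\bar t.
\]

Let $A=\sum a'_j\otimes a_j\in\pert(\A)$, and write $L_A$ also for its action on operators in $V\oplus W$. Each tensor factor fluctuates separately:
\[
\rho(A)(T_1\otimes\bar{T_2})=L_AT_1\otimes\bar{L_AT_2}.
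\]
The map $L_A$ fixes $1_W$ and commutes with taking adjoints. Hence $\rho(A)D$ is obtained from $D$ by the substitutions
\[
k_x\mapsto(1+\phi)k_x,\qquad t\mapsto(e_1+\sigma)e_1^*,
\]
where $1+\phi=\sum\lambda'_{Rj}\lambda_{Lj}$ and $e_1+\sigma=\sum\lambda_{Rj}M'_je_1$. In particular the $k_y$-block has the entries $k_y(e_1+\sigma)_p(e_1+\sigma)_q$ for $p,q=1,2$, as found in \cite{CCS}.

Finally, take the normalized element $A=1+(1,0,0)\otimes(0,1,0)$, which is not fixed by $\theta$. Then $L_AK=2k_xe_1e_2^*+\bar{k_x}e_2e_1^*$, so $\rho(A)D$ is not self-adjoint when $k_x\neq0$. The Hermitian hypothesis in Proposition \ref{morita}$(ii)$ therefore cannot be omitted.

\end{document}
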